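\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\X}{\mathbb X}
\newcommand{\calA}{\mathcal A}
\newcommand{\calI}{\mathcal I}
\newcommand{\calL}{\mathcal L}
\newcommand{\calM}{\mathcal M}
\newcommand{\calO}{\mathcal O}
\newcommand{\Aord}{\mathcal A^{\mathrm{ord}}}
\newcommand{\Ha}{\mathrm{Ha}}
\newcommand{\pit}{\pi_1^{\mathrm t}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
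\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Def}{Def}

\begin{document}

\title{The congruence subgroup property for the Siegel Igusa tower}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the tame fundamental group of every layer of the Igusa
tower over the ordinary locus of a Siegel moduli space, for all
$g\ge 3$ and all $p$. Every tame cover comes from prime-to-$p$ level
structures and, when $p$ is odd, one further double cover, which is
metaplectic. As consequences, the tower carries no non-constant units,
and its tame $\ell$-adic local systems are semisimple and can be listed.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:01}

The Igusa tower over the ordinary locus of a Siegel moduli space is
irreducible. This is due to Igusa \cite{igusa} for elliptic curves, and
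to Faltings and Chai \cite{fc} and Ekedahl \cite{ekedahl} in general.
Yu \cite{yu} extended the result to the other $p$-rank strata and used
it to count components at parahoric level. The monodromy of Igusa
varieties has since been found for central leaves \cite{co} and for
large classes of Shimura varieties \cite{vhx,ks}. All these results
describe the \emph{image} of a monodromy homomorphism. The goal of this
paper is to describe the \emph{kernel} in the ordinary case, that is, to
find the covers of the Igusa tower itself. Over $\C$ the corresponding
question is the congruence subgroup problem for $\Sp_{2g}(\Z)$, solved
by Bass, Milnor and Serre \cite{bms}.

Let $p$ be a prime, $k=\ol\F_p$, and $N\ge 3$ an integer prime to $p$.
Let $\calA=\calA(N)$ be the moduli space over $k$ of principally
polarized abelian varieties of dimension $g$ with a symplectic level-$N$
structure. It is smooth and irreducible of dimension $d=g(g+1)/2$. Let
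$\omega$ be the Hodge line bundle, $\Ha\in H^0(\calA,\omega^{p-1})$ the
Hasse invariant, $H$ its zero locus and $\Aord=\calA-H$. For $m\ge 1$
let
\[ \calI_m=\calI_m(N)\longrightarrow \Aord \]
be the Igusa cover, which parametrizes isomorphisms
$\xi:(\Z/p^m)^g\simeq \ker(V^m:A^{(p^m)}\to A)$. It is \'etale with
group $\GL_g(\Z/p^m)$. By duality $\xi$ identifies the multiplicative
part of $A[p^m]$ with $\mu_{p^m}^g$. The exterior product of the $g$
standard logarithmic differentials is then a nowhere vanishing section
$a$ of $\omega$ on $\calI_m$, and $a^{p-1}=\Ha$.

A finite \'etale cover of a smooth variety is \emph{tame} if it is
tamely ramified at every divisorial valuation of the function field; see
\cite{kerz} for equivalent conditions. We write $\pit$ for the
corresponding quotient of the fundamental group. Some such condition is
needed in our problem, since every modular form $F$ of weight $j(p-1)$
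gives an \'etale cover $y^p-y=F/\Ha^j$ of $\Aord$.

There are two sources of tame covers of $\calI_m$. The first is the
level: the covers $\calI_m(N')$, for multiples $N'$ of $N$ prime to $p$,
form a tower with group
\[ K(N)=\ker\Big(\prod_{\ell\ne p}\Sp_{2g}(\Z_\ell)\to
   \Sp_{2g}(\Z/N)\Big). \]
The second exists for odd $p$. If $4\mid N'$, then $\omega$ has a square
root $\calM$ on $\calA(N')$, the bundle of modular forms of weight
$1/2$, and we get a double cover
\[ \wt\calI_m(N')=\{s\in\calM;\ s^2=a\}\longrightarrow \calI_m(N'). \]
Let $\wt K(N)$ be the metaplectic extension of $K(N)$ by $\{\pm1\}$
(Subsection~\ref{sec:51}). We prove

\begin{thm}\label{11}
Let $g\ge 3$ and $m\ge 1$.

{\rm (1)} Every connected tame cover of $\calI_m$ is dominated, for some
$N'$, by $\calI_m(N')$ if $p=2$ and by $\wt\calI_m(N')$ if $p$ is odd.

{\rm (2)} One has $\pit(\calI_m)\simeq K(N)$ if $p=2$, and
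$\pit(\calI_m)\simeq\wt K(N)$ if $p$ is odd. In particular the tame
fundamental group does not change along the tower.
\end{thm}

The statement is false for $g=1$, where the $\calI_m$ are affine curves
of unbounded genus. Our proof does not cover $g=2$ (Remark~\ref{36}),
and we do not treat the non-ordinary strata.

Let $\ol\calI_m$ be the normalization of $\calA$ in $\calI_m$. We call
its prime divisors over $H$ the \emph{boundary divisors}.

\begin{cor}\label{12}
Let $g\ge 3$, $m\ge 1$, and let $\ell\neq p$ be a prime.

{\rm (1)} Every morphism from $\calI_m$ to a semi-abelian variety is
constant. In particular $\calO(\calI_m)^\times=k^\times$, and the
boundary divisors are linearly independent in the class group of
$\ol\calI_m$.

{\rm (2)} Every tame lisse $\ol\Q_\ell$-sheaf $\mathcal V$ on $\calI_m$
is a direct sum of sheaves $\mathcal F\otimes\mathcal V_\lambda$. Here
$\mathcal F$ has finite monodromy, and $\mathcal V_\lambda$ is obtained
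from the $\ell$-adic Tate module by an irreducible algebraic
representation of $\Sp_{2g}$. Moreover $H^1(\calI_m,\mathcal V)=0$.
\end{cor}

The usual way to compute a tame fundamental group is to lift a normal
crossings compactification to characteristic zero. No such
compactification is available here. The map $\ol\calI_m\to\calA$ is
wildly ramified, and all boundary divisors pass through every point of
$p$-rank zero. We work instead with the inertia groups directly.

Call a connected Galois \'etale cover $Y^\circ\to\Aord$
\emph{admissible} if it factors through $\calI_m$ and
$Y^\circ\to\calI_m$ is tamely ramified along the boundary divisors. Let
$G$ be its group, $C$ the kernel of $\rho:G\to\GL_g(\Z/p^m)$, and $Y$
the normalization of $\calA$ in $Y^\circ$. Theorem~\ref{11} is deduced
from the following result.

\begin{thm}\label{13}
Let $g\ge3$, let $Y^\circ$ be admissible, and let $G^0\subset G$ be the
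subgroup generated by the inertia groups along $H$. Then $G^0$ is the
stabilizer of every superspecial point of $Y$, and
\[ G^0\simeq \SL_g(\Z/p^m)\rtimes T_1 . \]
Here $T_1$ is an abelian subgroup of an inertia group along $H$. It is
an extension of $(\Z/p^m)^\times$ by $G^0\cap C$, and $G^0\cap C$ is
cyclic of order prime to $p$.
\end{thm}

In Section~\ref{sec:02} we describe $Y$ over the almost ordinary locus.
In Section~\ref{sec:03} we compute the stabilizer of a superspecial
point. The main observation is that the wild inertia groups along $H$
contain canonical lifts of the elementary matrices, and that the loci of
products force these lifts to satisfy the Steinberg relations. In
Section~\ref{sec:04} we show that the stabilizer does not change along
the one-dimensional Ekedahl--Oort stratum, which proves
Theorem~\ref{13}. Theorem~\ref{11} is proved in Section~\ref{sec:05},
where a theorem of Deligne \cite{deligne} shows that $G^0\cap C$ has
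order at most $2$. Section~\ref{sec:06} contains the applications.

Three ideas are borrowed. Restriction to products is the method of
\cite{yu}. The Steinberg group entered the congruence subgroup problem
through the work of Moore and Matsumoto; see \cite{matsumoto}. Proving
connectedness by cutting down to the one-dimensional stratum is due to
Oort \cite{oort}.

\section{Admissible covers over the almost ordinary locus}
\label{sec:02}

\subsection{}
In Sections \ref{sec:02}--\ref{sec:04} we fix an admissible cover. Put
$\Lambda=\Z/p^m$ and $\varphi=|\Lambda^\times|=(p-1)p^{m-1}$. Recall
that the locus of $p$-rank $f$ has codimension $g-f$ \cite{koblitz}, and
that $H$ is irreducible for $g\ge2$ \cite{evdg,yu}.

For a point $z$ of $Y$, or of a base change of $Y\to\calA$, let $G_z$ be
its inertia group, that is, the stabilizer of a geometric point over
$z$. It depends only on the image of $z$ in $Y$, and it can only grow
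under specialization. Since $Y$ is normal, $\xi$ extends to a
homomorphism $\xi:\Lambda^g\to\ker V^m$ over $Y$. Let
$L(z)\subset\Lambda^g$ be its kernel at $z$. We normalize $\rho$ by
$\xi_{\gamma z}=\xi_z\circ\rho(\gamma)^{-1}$. For a prime divisor $D$ we
write $G_D$ and $L(D)$ for the values at its generic point.

A \emph{line} is a free direct summand $L\subset\Lambda^g$ of rank one.
Put
\[ \Delta_L=\{\gamma\in\GL_g(\Lambda);\ (\gamma-1)\Lambda^g\subset L\}. \]
If $L$ is spanned by the $i$-th basis vector, then $\Delta_L$ consists
of the invertible matrices that agree with the identity outside the
$i$-th row. It has order $\varphi\,p^{m(g-1)}$ and contains the
elementary matrices $e_{ij}(b)$ for $j\ne i$.

We use two general theorems repeatedly.
\begin{itemize}
\item[(A)] (Abhyankar's lemma \cite[XIII, \S5]{sga1}.) Let
$x_1,\dots,x_r$ be part of a regular system of parameters in a strictly
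henselian regular local $k$-algebra. Consider a connected Galois \'etale
cover of $\{x_1\cdots x_r\ne0\}$ whose inertia groups along the $x_i=0$
have order prime to $p$. Then it is dominated by the cover obtained by
adjoining all $x_i^{1/\nu}$, for some $\nu$ prime to $p$.
\item[(G)] (Grothendieck's connectedness theorem \cite[XIII, \S2]{sga2}.)
Let $S$ be a complete noetherian local domain of dimension $\delta$, and
let $W\subset\Spec S$ be defined by $r$ equations. Then any two
irreducible components of $W$ are joined by a chain of components in
which consecutive members meet in dimension $\ge\delta-r-1$. Likewise,
on an irreducible projective variety of dimension $\delta$, the common
zero locus of at most $\delta-1$ sections of positive powers of an ample
line bundle is connected.
\end{itemize}

\subsection{}
The two lemmas of this subsection hold for all $g\ge2$.

\begin{lm}\label{21}
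Let $z\in Y$ be a point of $p$-rank $g-1$. Then $Y$ is regular at $z$,
and $z$ lies on exactly one prime divisor $D$ over $H$. Moreover:
\begin{itemize}
\item[(i)] $G_z=G_D$, the module $L(z)=L(D)$ is a line, and
$\rho(G_D)=\Delta_{L(D)}$;
\item[(ii)] $G_D\cap C$ is cyclic, of an order $n$ which is prime to $p$
and independent of $D$;
\item[(iii)] $\Ha$ vanishes to order one along $H$ and to order
$n\varphi$ along $D$.
\end{itemize}
\end{lm}

\begin{proof}
By specialization we may assume that $z$ is closed. Let $R$ be the
completed local ring of $\calA$ at its image, $X$ the $p$-divisible
group over $R$, and $X'$ the quotient of $X$ by its multiplicative part.
The kernels of $V^m$ for $X$ and for $X'$ are the same. There is an
exact sequence
\[ 0\to X_1\to X'\to(\Q_p/\Z_p)^{g-1}\to0, \]
where $X_1$ is a formal group of dimension one and height two. Let $t$
be the Hasse invariant of $X_1$, so that $\Ha$ is $t$ times a unit. The
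extension is classified by points $q_1,\dots,q_{g-1}$ of $X_1$
\cite[8.7]{km}, which we regard as elements of $R$.

The map from $\Spf R$ to the deformation space of $X'\otimes k$ is
surjective on tangent spaces, since it sends a symmetric matrix to one
of its rows. Hence $R=k[[t,q_1,\dots,q_{g-1},w]]$, where $w$ stands for
the remaining variables.

By Igusa's theorem \cite[12.6.1]{km}, adjoining the coordinate $s$ of a
generator of $\ker(V^m:X_1^{(p^m)}\to X_1)$ gives a totally ramified
extension $k[[s]]$ of $k[[t]]$ with group $\Lambda^\times$. To split all
of $\ker V^m$ one adjoins in addition points $u_j$ of $X_1^{(p^m)}$ with
$V^m(u_j)=-q_j$. The result is the regular ring
\[ R_m=k[[s,u_1,\dots,u_{g-1},w]], \]
of degree $\varphi\,p^{m(g-1)}$ over $R$. It is the completed local ring
of $\ol\calI_m$. The multiples of the point $s$ form a line $L$. They
vanish on $\{s=0\}$, and the other points of $\ker V^m$ vanish nowhere.
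The Galois group of $R_m/R$ lies in $\Delta_L$, so it equals $\Delta_L$
by its order. It acts trivially on $R_m/(s)$.

By (A) we have $\wh\calO_{Y,z}=R_m[s^{1/n}]$ with $p\nmid n$, and $G_z$
acts trivially on the divisor $s^{1/n}=0$. All assertions follow; $n$ is
independent of $D$ because $H$ is irreducible.
\end{proof}

We record two consequences. First, if $z'$ specializes to $z$ and both
have $p$-rank $g-1$, then $G_{z'}=G_z$. Second, $\rho$ is injective on
the wild inertia group, which is the unique Sylow $p$-subgroup of $G_D$.

The next lemma is a polarized counterpart of the local surjectivity
theorem of Lau \cite{lau}.

\begin{lm}\label{22}
If $z\in Y$ has $p$-rank zero, then $\rho(G_z)=\GL_g(\Lambda)$.
\end{lm}

\begin{proof}
Over the normal ring $\calO_{Y,z}$ the finite flat scheme $\ker V^m$ is
local and satisfies Serre's condition $S_2$. Hence it is connected in
codimension one \cite{hartshorne}. Its irreducible components are the
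sections $\xi(v)$ for $v\in\Lambda^g$. If $\xi(v)$ and $\xi(v')$ meet in
codimension one, then $v-v'\in L(D)$ for a prime divisor $D\ni z$ over
$H$. So these lines $L(D)$ generate $\Lambda^g$, and $\Lambda^g$ is the
direct sum of $g$ of them. The corresponding groups
$\Delta_{L(D)}\subset\rho(G_z)$ generate $\GL_g(\Lambda)$.
\end{proof}

\section{Monodromy at a superspecial point}
\label{sec:03}

From now on $g\ge3$. Let $y\in Y$ be a superspecial point.

\begin{thm}\label{31}
One has $G_y=E\rtimes T_1$, where $\rho$ maps $E$ isomorphically onto
$\SL_g(\Lambda)$, and $T_1$ is an abelian subgroup of order $n\varphi$
of some $G_D$. The group $G_y\cap C$ is cyclic of order $n$. It lies in
$T_1$, and $\det\rho$ identifies the quotient with $\Lambda^\times$.
\end{thm}

\subsection{}\label{sec:31}
Let $S=\wh\calO_{Y,y}$, and let $R$ be the completed local ring of
$\calA$ at the image of $y$. Then $S$ is a normal local domain, finite
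and generically Galois over $R$ with group $G_y$. The irreducible
components of the inverse image of an irreducible closed subset of
$\Spec R$ all dominate it, and $G_y$ permutes them transitively.

The Hasse--Witt matrix vanishes at a superspecial point, and its linear
term is given by the Kodaira--Spencer isomorphism. So in suitable
coordinates the initial form of $\Ha\in R$ is the determinant of the
generic symmetric matrix. This polynomial is irreducible, so $\Ha$ is
prime in $R$. By Lemma~\ref{21},
\begin{equation}\label{eq:31}
\text{the groups $G_z$, for $z\in\Spec S$ of $p$-rank $g-1$, are
conjugate in $G_y$.}
\end{equation}

Let $\X$ be the principally polarized $p$-divisible group of a
supersingular elliptic curve. The polarized $p$-divisible group at $y$
is isomorphic to $\X^g$ \cite[6.1]{lioort}, and by the Serre--Tate
theorem $R$ is its deformation ring. Let
\[ Z=\Spec k[[t_1,\dots,t_g]]\subset\Spec R \]
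be the locus of products of $g$ deformations of $\X$, where $t_i$ is the
Hasse invariant of the $i$-th factor. Fix a component $c$ of the inverse
image of $Z$ in $\Spec S$, with normalization $\wt c$ and stabilizer
$T\subset G_y$. Then $\wt c\to Z$ is Galois with group $T$ and \'etale
off $t_1\cdots t_g=0$.

On $c$ the $g$ factors give a decomposition
$\Lambda^g=L_1\oplus\dots\oplus L_g$ into lines. We write matrices in a
basis adapted to it.

\begin{lm}\label{32}
There is exactly one point $z_i\in c$ over the generic point of
$\{t_i=0\}$. Put $I_i=G_{z_i}$. Then $\rho(I_i)=\Delta_{L_i}$. The group
$T$ is abelian and normalizes each $I_i$. It is generated by subgroups
$T_1,\dots,T_g$ such that
\[ I_i\cap C\subset T_i\subset I_i \]
and $\rho(T_i)$ is the group of diagonal matrices in $\Delta_{L_i}$.
\end{lm}

\begin{proof}
The quotient $\wt c/(T\cap C)$ is $\Spec k[[s_1,\dots,s_g]]$, where
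$k[[s_i]]$ is Igusa's extension of $k[[t_i]]$. The generic point of
$\{t_i=0\}$ has $p$-rank $g-1$. So by Lemma~\ref{21} the inertia groups
of $T\cap C$ along $\{s_i=0\}$ have order prime to $p$. By (A), $\wt c$
is dominated by
\[ \wt Z=\Spec k[[s_1^{1/\nu},\dots,s_g^{1/\nu}]],\qquad p\nmid\nu. \]

The field $k((s_i^{1/\nu}))$ is the compositum of $k((s_i))$ and
$k((t_i^{1/\nu(p-1)}))$, hence is abelian over $k((t_i))$. The Galois
group of $\wt Z/Z$ is the product of these $g$ abelian groups. There is
a single divisor of $\wt Z$ over $\{t_i=0\}$, and its inertia group is
the $i$-th factor. Let $T_i$ be the image of that factor in $T$.

Thus $z_i$ is unique, $T$ is abelian and fixes $z_i$, and $T_i$ lies in
$I_i$ and has the stated image. At $z_i$ the $i$-th factor is
supersingular, so $L(z_i)=L_i$ and $\rho(I_i)=\Delta_{L_i}$.

Finally, near $z_i$ the function $\Ha$ is a unit times an $n\varphi$-th
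power, and on $Z$ it is a unit times $t_1\cdots t_g$. So the
ramification index of $\wt c/Z$ along $\{t_i=0\}$ is at least
$n\varphi$. Hence $|T_i|\ge n\varphi$, so $|T_i\cap C|\ge n$ and
$T_i\supset I_i\cap C$.
\end{proof}

\begin{lm}\label{33}
The groups $I_1,\dots,I_g$ generate $G_y$.
\end{lm}

\begin{proof}
The inverse image of $Z$ in $\Spec S$ is defined by $d-g$ equations. By
(G), its components $\gamma c$ are joined by chains in which consecutive
members meet in dimension $\ge g-1$. Since $T$ lies in the subgroup
generated by the $I_i$, it suffices to show that $\gamma$ lies in this
subgroup whenever $\gamma c\neq c$ meets $c$ in dimension $g-1$.

The cover is \'etale over the ordinary part of the regular scheme $Z$,
so distinct components do not meet there. Hence $\gamma c$ contains some
$z_i$. Let $\bar z$ be a geometric point over $z_i$. Then $\bar z$ and
$\gamma^{-1}\bar z$ are geometric points of $c$ with the same image in
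$Z$. So $\gamma^{-1}\bar z=\tau\bar z$ for some $\tau\in T$, and
$\gamma\tau\in I_i$.
\end{proof}

\subsection{}
Let $P_i$ be the Sylow $p$-subgroup of $I_i$. For $j\ne i$ and
$b\in\Lambda$, let
\[ x_{ij}(b)\in P_i \]
be the unique element with image $e_{ij}(b)$. By Lemma~\ref{32}, these
elements and $T_i$ generate $I_i$.

\begin{lm}\label{34}
If $i,j,l$ are distinct, then $x_{jl}(b)$ normalizes $I_i$.
\end{lm}

\begin{proof}
Let $Z'=\Spec R'[[t_i]]\subset\Spec R$ be the locus where the $i$-th
factor splits off. Here $R'$ is the deformation ring of the polarized
group $\X^{g-1}$. Let $c'\supset c$ be a component of the inverse image
of $Z'$, with normalization $\wt c'$ and stabilizer $G'$. Then
\[ \wt c'/(G'\cap C)=\Spec B,\qquad B=R'_m[[s_i]], \]
where $R'_m$ is the completed local ring of the normalized Igusa cover
in genus $g-1$. We show that $G'$ normalizes $I_i$ and contains
$x_{jl}(b)$.

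We claim first that the divisor $\{s_i=0\}$ of $\wt c'$ is irreducible.
If not, then by (G) two of its components pass through a point $w$ of
codimension two. The image of $w$ in $\Spec B$ is a prime
$(\mathfrak r,s_i)$, where $\mathfrak r$ has height one in the normal
ring $R'_m$. Let $\varpi$ be a uniformizer at $\mathfrak r$. The local
ring of $B$ at this prime is regular with parameters $\varpi,s_i$, and
$\wt c'$ is \'etale over it off $\varpi s_i=0$. The generic points of
$\{\varpi=0\}$ and $\{s_i=0\}$ have $p$-rank $\ge g-1$, so the inertia
groups of $G'\cap C$ there have order prime to $p$. By (A), the strict
henselization of $\wt c'$ at $w$ is dominated by a cover obtained by
adjoining roots of $\varpi$ and $s_i$. In that cover $\{s_i=0\}$ is
irreducible. So only one component passes through $w$, and the claim
follows.

Let $z'\in c'$ be the image of the generic point of this divisor. It is
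fixed by $G'$, it has $p$-rank $g-1$, and it specializes to $z_i$. Hence
$G_{z'}=I_i$, and $G'$ normalizes $I_i$.

Now take a geometric point of $\wt c'$ over $z_j$, and let $J$ be its
stabilizer in $G'$. Then $J\subset I_j$, and $J$ maps onto the
stabilizer of the image point in $\Spec B$. The corresponding point of
$\Spec R'_m$ has $p$-rank $g-2$, and its line is $L_j$. By
Lemma~\ref{21}, applied to the Igusa cover in genus $g-1$, this
stabilizer contains $e_{jl}(b)$. Choose a lift of $e_{jl}(b)$ to $J$ of
$p$-power order. It lies in $P_j$, so it is $x_{jl}(b)$. Thus
$x_{jl}(b)\in G'$.
\end{proof}

\subsection{Proof of Theorem~\ref{31}}
An element normalizing $I_i$ normalizes $P_i$. Since $\rho$ is injective
on $P_i$, its action on $P_i$ can be computed in $\GL_g(\Lambda)$. By
Lemma~\ref{34} this applies to $x_{jl}(b)$ when $i\ne j,l$, and it
applies trivially when $i=j$. We get
\begin{gather*}
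x_{ij}(b)x_{ij}(b')=x_{ij}(b+b'),\\
[x_{ij}(b),x_{jl}(b')]=x_{il}(bb')\quad(i\ne l),\qquad
[x_{ij}(b),x_{hl}(b')]=1\quad(j\ne h,\ i\ne l).
\end{gather*}
These are the defining relations of the Steinberg group
$\St_g(\Lambda)$. So the subgroup $E$ generated by the $x_{ij}(b)$ is a
quotient of $\St_g(\Lambda)$, and $\rho(E)=\SL_g(\Lambda)$.

For $u\in\Lambda^\times$, let $h_{ij}(u)\in E$ be the usual word in the
$x_{ij}(\cdot)$ and $x_{ji}(\cdot)$ that lifts the diagonal matrix with
entries $u,u^{-1}$ in places $i,j$. Since $g\ge3$ and $\Lambda$ is a
local ring generated by its units, the kernel of
$\St_g(\Lambda)\to\SL_g(\Lambda)$ is central and is generated by the
Steinberg symbols \cite{stein}. Therefore $E\cap C$ is central in $E$
and is generated by the elements
\begin{equation}\label{eq:32}
\{u,v\}=h_{23}(uv)h_{23}(u)^{-1}h_{23}(v)^{-1}=[h_{21}(u),h_{23}(v)];
\end{equation}
see \cite[\S9]{milnor} for the second equality.

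The group $T$ normalizes every $P_i$, so it acts on the $x_{ij}(b)$ as
diagonal matrices act on elementary matrices. By Lemma~\ref{33}, $E$ is
normal in $G_y$ and $G_y=ET$. So $G_y/E$ is abelian. By \eqref{eq:31}
all the $I_i$ have the same image in it, and hence $G_y=ET_1$. Taking
determinants, we find
\[ G_y\cap C=(E\cap C)\,(T_1\cap C). \]

Both factors are central in $G_y$. Indeed, $T_1\cap C$ commutes with $T$
and acts trivially on each $P_i$. And $T_1$ commutes with the
$x_{23}(b)$ and $x_{32}(b)$, hence with $E\cap C$.

Since $G_y\cap C$ is central, a commutator in $G_y$ depends only on the
images of its two entries under $\rho$. Every diagonal matrix has a lift
in the abelian group $T$. So all the symbols \eqref{eq:32} are trivial,
and $E\cap C=1$. It follows that $E\cap T_1=1$ and
$G_y\cap C=T_1\cap C=I_1\cap C$. The remaining assertions are in
Lemmas~\ref{21} and~\ref{32}. \qed

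\begin{cor}\label{35}
If $\eta\in Y$ has $p$-rank zero and specializes to the superspecial
point $y$, then $G_\eta=G_y$.
\end{cor}

\begin{proof}
We have $G_\eta\subset G_y$, and $\rho(G_\eta)=\GL_g(\Lambda)$ by
Lemma~\ref{22}. The point $\eta$ lies on some $D$ over $H$, so $G_\eta$
contains $G_D\cap C$. This group has order $n$, hence equals
$G_y\cap C$.
\end{proof}

\begin{remark}\label{36}
For $g=2$, Lemma~\ref{34} is empty, and our argument gives no relation
between $x_{12}$ and $x_{21}$. This is the reason for the hypothesis
$g\ge3$.
\end{remark}

\section{The one-dimensional Ekedahl--Oort stratum}
\label{sec:04}

\subsection{}
Let $\calL\subset\calA$ be the union of the Ekedahl--Oort strata of
dimension at most one. We use the following facts; see
\cite[\S\S7--8]{oort}, and also \cite{evdg,harashita}. The set $\calL$
is a projective curve. Its points are those whose polarized
$p$-divisible group has the form $X_0\times\X^{g-2}$, with $X_0$
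supersingular of dimension two. Each of its components contains a
superspecial point, and $\calL$ is smooth at the non-superspecial
points.

Let $\calL_Y$ be the inverse image of $\calL$ in $Y$. Each of its
irreducible components maps onto a component of $\calL$, and so contains
a superspecial point. By Corollary~\ref{35},
\begin{equation}\label{eq:41}
\text{$G_\eta\cap C$ has order prime to $p$ for every generic point
$\eta$ of $\calL_Y$.}
\end{equation}

\begin{prop}\label{41}
The curve $\calL_Y$ is connected.
\end{prop}

\begin{proof}
The Ekedahl--Oort stratification extends to the minimal compactification
$\calA^*$, on which $\omega$ is ample. The union of an extended stratum
$\calA^*_w$ with the strata below it is closed. It carries a section of
a positive power of $\omega$ whose non-vanishing locus is $\calA_w^*$
(Boxer \cite{boxer}; see also Goldring and Koskivirta \cite{gk}).

Let $W_j$ be the union of the extensions of the strata of dimension
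$\le j$. The strata of $p$-rank zero do not meet the boundary, so
$W_1=\calL$. If $w$ has dimension $j$, then a power of its section
extends by zero to $W_j$. Add suitable powers of these sections, and
lift a power of the sum to $\calA^*$. This gives a section $f_j$ whose
zero locus meets $W_j$ exactly in $W_{j-1}$.

Thus $\calL$ is the common zero locus of the $d-1$ sections
$f_d,\dots,f_2$. Now apply (G) to the normalization of $\calA^*$ in
$Y^\circ$.
\end{proof}

\subsection{}
It remains to show that the components of $\calL_Y$ meet only at
superspecial points. This needs an argument, because the $p$-divisible
group is not constant along $\calL$. We will place $\calL$ locally in a
surface on which the Igusa cover is an isogeny of formal groups.

\begin{lm}\label{42}
Let $O=k[[t]]$, and let $\Spf A$, with $A=O[[s]]$, be a commutative
formal group over $O$ with multiplication $\mu$. Suppose that
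$\chi\in H^1(\Spec A[1/t],\Lambda)$ satisfies
$\mu^*\chi=\mathrm{pr}_1^*\chi+\mathrm{pr}_2^*\chi$. Then there are a
finite extension $O'$ of $O$ and a finite injective $O'$-homomorphism
$O'[[s]]\to O'[[u]]$ which kills $\chi$.
\end{lm}

\begin{proof}
We may replace $O$ by a finite extension, and $t$ by its uniformizer. So
we may assume that the monodromy group of $\chi$ does not shrink under
finite extensions of $O$. Let $B$ be the normalization of $A$ in the
connected cover defined by $\chi$. It is a normal local ring of
dimension two, hence free over $A$.

By Epp's theorem on the elimination of ramification \cite{epp},
\cite[Tag 09F9]{stacks}, we may assume that $t$ is a uniformizer of $B$
at the generic points of $\{t=0\}$. The theorem applies because the
residue fields there are finite over $k((s))$, so their largest perfect
subfield is $k$. Then $B/tB$ is reduced.

The ring $B\wh\otimes_OB$ is free over $A\wh\otimes_OA$, and \'etale
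over it after inverting $t$. Its special fiber is reduced, since $k$ is
algebraically closed. So it is a normal local domain. The same holds for
the triple product.

The hypothesis implies that $\chi$ is trivial along the unit section.
Choose a lift $e:B\to O$ of that section. The hypothesis also says that
$\mu$ lifts to the covers after inverting $t$. By normality we get a
homomorphism $B\to B\wh\otimes_OB$ over $\mu$, which we may choose
compatible with $e$. In the same way we lift the inverse. A pointed lift
of a map from a connected scheme to an \'etale cover is unique, so the
group axioms hold.

Thus $\Spf B/tB$ is a reduced formal group of dimension one over $k$. It
is therefore smooth, and $B\simeq O[[u]]$.
\end{proof}

\begin{prop}\label{43}
The curve $\calL_Y$ has only one formal branch at each closed point
which is not superspecial.
\end{prop}

\begin{proof}
Let $S$ be the completed local ring of $Y$ at such a point, and $R$ that
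of $\calA$ at its image. Then $R$ is the deformation ring of a polarized
group $X_0\times\X^{g-2}$. The polarization defines a quadratic form on
the eight-dimensional $\Q_p$-space $\Hom(\X,X_0)\otimes\Q$, and this
form has a non-trivial zero. Its image is an isotropic $p$-divisible
subgroup of $X_0$, isomorphic to $\X$. We get an exact sequence
\begin{equation}\label{eq:42}
0\to\X\to X_0\to\X^\vee\to0 .
\end{equation}

\emph{Step 1: a surface containing $\calL$.}
All deformation spaces are taken over $k$. By Grothendieck--Messing
theory, the deformations $X_1\subset X$ of the pair $\X\subset X_0$ form
a smooth closed subspace $F$ of dimension three in the four-dimensional
space $\Def(X_0)$. Moreover $F$ is smooth over
$\Def(\X)\times\Def(\X^\vee)$. Let $Z\subset F$ be the locus where
$X/X_1=X_1^\vee$. It is smooth of relative dimension one over
$\Def(\X)=\Spf O$, where $O=k[[t]]$ and $t$ is the Hasse invariant of
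$X_1$. Write $Z=\Spf O[[s]]$.

The locus where the polarization of $X_0$ deforms is defined by one
equation in $\Def(X_0)$. On its intersection with $F$, the composite
$X_1\to X\simeq X^\vee\to X_1^\vee$ vanishes by rigidity, and so
$X/X_1=X_1^\vee$. This intersection is thus contained in $Z$ and has
dimension at least two. Hence it equals $Z$.

The polarized family $X\times X_1^{g-2}$ now gives a closed immersion
$\Spec O[[s]]\to\Spec R$, whose image we again call $Z$. The family is
ordinary off the curve $\{t=0\}$, and $X$ is supersingular on it. As
$\calL$ is smooth at our point, this curve is the formal germ of
$\calL$.

\emph{Step 2: the Igusa cover of $Z$.}
The space $Z$ classifies the extensions of $X_1^\vee$ by $X_1$ which
deform \eqref{eq:42}. Fix a section $X^0\in Z(O)$. The Baer sum
\[ (X,X')\mapsto X+X'-X^0 \]
makes $Z$ a commutative formal group over $O$.

Pass to a finite extension of $O$ over whose fraction field the \'etale
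part of $X^0[p^m]$ is constant. Off $\{t=0\}$, the \'etale part of
$X[p^m]$ is then an extension of $\Lambda$ by $\Lambda$. Its class
$\chi$ is additive under Baer sum and vanishes for $X^0$. So
Lemma~\ref{42} applies. We get a finite surjective morphism
$\Spec B\to Z$, with $B=O'[[u]]$, such that the Igusa cover is trivial
over $B[1/t]$.

\emph{Step 3: conclusion.}
Let $c$ be a component of the inverse image of $Z$ in $\Spec S$. Let
$c'$ be the normalization of a component of $c\times_Z\Spec B$ which
dominates $Z$. By Step 2, $c'\to\Spec B$ is Galois with group contained
in $C$. It is \'etale off $\{t=0\}$, and by \eqref{eq:41} its inertia
along $\{t=0\}$ has order prime to $p$. By (A), $c'=\Spec O''[[u]]$ for
a finite extension $O''$ of $O'$. Therefore $c'$, and hence $c$,
contains exactly one curve over $\{t=0\}$.

The inverse image of $Z$ is defined by $d-2$ equations. By (G), its
components are joined by chains in which consecutive members share a
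curve. Distinct components do not meet over the ordinary locus, so a
shared curve lies over $\{t=0\}$. Hence all components contain the same
curve over $\{t=0\}$, and it is the only branch of $\calL_Y$.
\end{proof}

\subsection{Proof of Theorem~\ref{13}}
By Corollary~\ref{35}, the superspecial points on one component of
$\calL_Y$ all have the same stabilizer. By Propositions~\ref{41}
and~\ref{43}, any two components are joined by a chain of components
meeting at superspecial points. So $G_y$ is the same group for all
superspecial $y\in Y$.

Every prime divisor $D$ over $H$ maps onto $H$, hence contains a
superspecial point. Thus $G^0\subset G_y$. The reverse inclusion is
Lemma~\ref{33}, and the structure of the group is given by
Theorem~\ref{31}. \qed

\section{Proof of Theorem~\ref{11}}
\label{sec:05}

\subsection{}\label{sec:51}
The moduli space over $W(k)$ has a smooth toroidal compactification
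whose boundary is a relative normal crossings divisor \cite{fc}.
Consequently the geometric special and generic fibers have the same
cohomology with finite coefficients of order prime to $p$. Also, every
connected tame cover of the special fiber lifts to a tame cover with
connected geometric generic fiber \cite[XIII, \S2]{sga1}.

The complex moduli space has fundamental group $\Gamma(N)$, the
principal congruence subgroup of $\Sp_{2g}(\Z)$. Its profinite
completion is $K(N)\times\Sp_{2g}(\Z_p)$ \cite{bms}. Let
\[ 0\to\Z\to\wt\Gamma(N)\to\Gamma(N)\to1 \]
be its inverse image in the universal cover of $\Sp_{2g}(\R)$. This is
the fundamental group of the complex bundle $\omega^\times$ of non-zero
vectors in $\omega$, and the class of the extension is
$\pm c_1(\omega)$. Deligne \cite{deligne} proved:
\begin{equation}\label{eq:51}
\text{every subgroup of finite index in $\wt\Gamma(N)$ contains $2\Z$.}
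\end{equation}

On the other hand $c_1(\omega)$ is divisible by $2$ on $\Gamma(4)$,
because the square of the Riemann theta constant has weight one and
trivial character there. For odd $p$ and $4\mid N$ this gives the square
root $\calM$ of $\omega$ on $\calA$. It also shows that the profinite
completion of $\wt\Gamma(N)$ is a central extension of
$K(N)\times\Sp_{2g}(\Z_p)$ by $\Z/2$. The \emph{metaplectic extension}
$\wt K(N)$ is the inverse image of $K(N)$ in it.

The following lemma is standard.

\begin{lm}\label{51}
One has $\pit(\calA)=K(N)$.
\end{lm}

\begin{proof}
There are surjections
$K(N)\times\Sp_{2g}(\Z_p)\to\pit(\calA)\to K(N)$ whose composite is the
projection. The monodromy around a boundary divisor of toric rank one is
the $N$-th power of the transvection along a primitive vector $v$. Its
image in a finite quotient of $\pit(\calA)$ has order prime to $p$. So
the pro-$p$ part of the closed subgroup that it generates dies in
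$\pit(\calA)$. This part is the group of transvections along $v$ in
$\Sp_{2g}(\Z_p)$, and its conjugates generate $\Sp_{2g}(\Z_p)$.
\end{proof}

\subsection{}
We prove (1). Given a connected tame cover of $\calI_m$, let $Y^\circ$
be its Galois closure over $\Aord$. It is again tame over $\calI_m$,
hence admissible.

The map $Y/G^0\to\calA$ is unramified in codimension one, so it is
\'etale by purity. At the generic points of the toroidal boundary the
semi-abelian scheme is ordinary, so $\calI_m\to\Aord$ is unramified
there. Hence $Y/G^0\to\calA$ is tame. By Lemma~\ref{51} it is dominated
by some $\calA(N')$. Replace $N$ by $N'$, and $Y^\circ$ by a component
of its base change. We may then assume that
\[ G=G^0=\SL_g(\Lambda)\rtimes T_1 . \]

Put $e=n(p-1)$. The quotient of $T_1$ by its Sylow $p$-subgroup has
order $e$, and it is cyclic because $T_1$ lies in an inertia group
$G_D$. So we get a character $\chi:G\to\mu_e$ which is injective on $C$
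and surjective on $G_D$. Since $H$ is irreducible and $\Ha$ has a simple
zero along it, there is an exact sequence
\[ 0\to H^1(\calA,\mu_e)\to H^1(\Aord,\mu_e)
   \xrightarrow{\ \mathrm{res}\ }\Z/e\to H^2(\calA,\mu_e), \]
in which the last map sends $1$ to $\pm(p-1)c_1(\omega)$.

The residue of $\chi$ generates $\Z/e$. Hence $(p-1)c_1(\omega)=0$ in
$H^2(\calA,\mu_e)$, and therefore in $H^2(\Gamma(N),\Z/e)$. This means
that there is a homomorphism $\wt\Gamma(N)\to\Z/e$ sending $1\in\Z$ to
$p-1$. By \eqref{eq:51}, $e$ divides $2(p-1)$. Thus $n$ divides $2$.

If $n=1$, then $C=1$ and $Y^\circ=\calI_m$. This is always the case for
$p=2$, since $n$ is prime to $p$.

Suppose that $n=2$. We may assume that $4\mid N$. The $\mu_e$-torsor
$\{s\in\calM;\ s^e=\Ha\}$ over $\Aord$ has residue $\pm1$, and it
becomes trivial on $\wt\calI_m(N)$. So $\chi$ differs from a multiple of
its class by an element of $H^1(\calA,\mu_e)$. By Lemma~\ref{51} that
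element dies on some $\calA(N')$. Then both $\rho$ and $\chi$ are
trivial on $\wt\calI_m(N')$. As $(\rho,\chi)$ is injective on $G$, the
cover $\wt\calI_m(N')$ dominates $Y^\circ$.

\subsection{}
We prove (2). The covers $\calI_m(N')$ are tame and connected, which
settles the case $p=2$.

Let $p$ be odd. By Lemma~\ref{21}, the section $a$ vanishes to the odd
order $p^{m-1}$ along the boundary divisors. So the tame covers
$\wt\calI_m(N')$ are connected. By (1), $\pit(\calI_m)$ is the Galois
group of the tower that they form, an extension of $K(N)$ by
$\{\pm1\}$.

This tower is the pull-back, under $a:\calI_m\to\omega^\times$, of the
tower formed by the squaring maps $\calM^\times\to\omega^\times$ at all
levels $N'$. The latter tower is tame. It is Galois over
$\omega^\times$, since by Lemma~\ref{51} any two square roots of
$\omega$ become isomorphic at a higher level. Its group $\Pi$ is an
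extension of $K(N)$ by $\{\pm1\}$, and $\pit(\calI_m)\simeq\Pi$.

The bundle $\omega^\times$ also has a relative normal crossings
compactification over $W(k)$. So specialization gives a surjection from
the profinite completion of $\wt\Gamma(N)$ onto $\Pi$. It is compatible
with the maps to $K(N)$ and sends the loop in the fiber to $-1$. Hence
it restricts to an isomorphism $\wt K(N)\simeq\Pi$. This completes the
proof of Theorem~\ref{11}. \qed

\section{Units, local systems and Iwahori level}
\label{sec:06}

\subsection{Proof of Corollary~\ref{12}}
(2) Let $r$ be the representation of $\pit(\calI_m)$ given by
$\mathcal V$. By Theorem~\ref{11}, this group has an open subgroup
mapping isomorphically onto some $K(N')$. After enlarging $N'$ we may
assume that $r(K(N'))$ is a pro-$\ell$ group. For $q\ne\ell$, the factor
of $K(N')$ at $q$ is topologically generated by pro-$q$ subgroups, so it
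is killed by $r$.

On the factor at $\ell$ the representation $r$ is analytic. Its
derivative integrates to an algebraic representation $r_{\rm alg}$ of
the simply connected group $\Sp_{2g}$, and $r=r_{\rm alg}$ on an open
subgroup. For any $\gamma$, conjugation by $r(\gamma)$ and by
$r_{\rm alg}(\gamma)$ agree on the image of a small open subgroup. By
Zariski density they agree on the whole image of $r_{\rm alg}$.
Therefore $\gamma\mapsto r(\gamma)r_{\rm alg}(\gamma)^{-1}$ is a
representation with finite image which commutes with $r_{\rm alg}$. This
gives the stated decomposition, and shows that every tame lisse sheaf is
semisimple.

An extension of tame lisse $\ol\Q_\ell$-sheaves is tame, since a pro-$p$
group has no non-trivial continuous unipotent $\ell$-adic
representation. So every extension of $\ol\Q_\ell$ by $\mathcal V$
splits, and $H^1(\calI_m,\mathcal V)=0$.

(1) By (2) we have $H^1(\calI_m,\Q_\ell)=0$. Hence the semi-abelian
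Albanese variety of $\calI_m$ is trivial, which is the first assertion.
A rational function on $\ol\calI_m$ whose divisor is supported on the
boundary is a unit on $\calI_m$, hence constant. \qed

\subsection{}
Let $B\subset\GL_g(\F_p)$ be the group of upper triangular matrices. The
quotient $\calI_1/B$ classifies complete flags in the multiplicative
part of $A[p]$. It is the multiplicative component of the ordinary locus
in the Siegel moduli space with Iwahori level structure.

\begin{cor}\label{61}
Let $g\ge3$. If $p$ is odd, then $\pit(\Aord)$ is an extension of $K(N)$
by a cyclic group of order $2(p-1)$, and $\pit(\calI_1/B)$ is an
extension of $K(N)$ by a group of order $2(p-1)^g$. If $p=2$, both
groups are equal to $K(N)$.
\end{cor}

\begin{proof}
Let $\Delta$ be $\GL_g(\F_p)$ or $B$. A tame cover of $\calI_1/\Delta$
pulls back to a tame cover of $\calI_1$. So $\pit(\calI_1/\Delta)$ is
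the largest tame quotient of the Galois group, over $\calI_1/\Delta$, of
the tower in Theorem~\ref{11}~(1).

That Galois group is an extension of $K(N)$ by the inverse image
$\wt\Delta$ of $\Delta$ in $\SL_g(\F_p)\rtimes T_1$. Here $T_1$ is
cyclic of order $2(p-1)$ for odd $p$, and trivial for $p=2$. The
elements $x_{ij}(b)$ that lie in $\wt\Delta$ belong to wild inertia
groups, so they die in every tame quotient. They generate the same
subgroup as all elements of $p$-power order in $\wt\Delta$, namely
$\SL_g(\F_p)$ or the unipotent radical of $B$. This subgroup is normal
in the whole Galois group and has index prime to $p$ in $\wt\Delta$. So
the quotient by it is tame, and it has the stated form.
\end{proof}

\end{document}
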